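\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\torz}[1]{\Z/#1\Z}
\newcommand{\tg}[2]{\Z/#1\Z\times\Z/#2\Z}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
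\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quintic torsion by reduction modulo $2$]
{Torsion of elliptic curves over quintic fields\\ by reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Najman proved that $\torz{28}$, $\torz{30}$ and $\tg{2}{18}$ are the only torsion groups of
elliptic curves over quintic fields that occur just finitely often, and that they come from
four curves. We give a new proof which works at the single prime $2$, even when this is a prime
of bad reduction of the modular curve. The Hecke sieves and class group computations of the
original proof are replaced by an injectivity theorem for torsion classes, a symmetry argument,
and four residue calculations in $\F_{32}$ which are carried out by hand.
\end{abstract}
\maketitle

\section{Introduction}

The torsion group of an elliptic curve $E$ over a number field $K$ is finite, and Merel
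\cite{merel} bounded its order by a function of $d=[K:\Q]$. The groups that arise in degree $d$
thus form a finite set $\Phi(d)$. It was found for $d=1$ by Mazur \cite{mazur}, for $d=2$ by
Kenku, Momose and Kamienny \cite{KeMo,kamienny}, for $d=3$ by Derickx, Etropolski, van Hoeij,
Morrow and Zureick-Brown \cite{DEHMZ}, and for $d=4$ by Derickx and Najman \cite{DN}.

Let $\Phi^\infty(d)$ consist of the groups that arise for infinitely many $j$-invariants. By
work of Derickx and van Hoeij \cite{DvH} and of Derickx and Sutherland \cite[Theorem 1.1]{DS},
\begin{equation}\label{eq:inf}
\Phi^\infty(5)=\{\torz n: n\leq25,\ n\neq23\}\cup\{\tg{2}{2n}: n\leq8\}.
\end{equation}
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Najman \cite{N5}]\label{thm:main}
We have
\[
\Phi(5)=\Phi^\infty(5)\cup\{\torz{28},\ \torz{30},\ \tg{2}{18}\}.
\]
Every group in $\Phi^\infty(5)$ is realized by infinitely many pairs $(K,E)$. The other three
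are realized by exactly $1$, $2$ and $1$ isomorphism classes of pairs. These curves have
$j$-invariants of degree $5$ and make up $5$, $10$ and $5$ isomorphism classes over $\ol\Q$.
\end{theorem}

The proof in \cite{N5} combines a global method and a rank zero criterion from \cite{DN} with
Hecke sieves on eight modular curves, twisted sieves on three more, and an enumeration of all
rational divisor classes on another five. The computations took about $203$ CPU hours.

The proof below needs no machine computation of its own and uses no result of \cite{N5}. It
starts from the same earlier theorems on torsion primes, ranks and gonalities, several of which
are computer-assisted, and from van Hoeij's points on $X_1(28)$ and $X_1(30)$. Its two main
additional inputs are the Katz--Mazur models and the unbounded denominators theorem.

\subsection*{Outline of the proof and of the paper}
Sections \ref{sec:prelim} and \ref{sec:groups} collect the quoted results and reduce the problem
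to $45$ modular curves. Let $D$ be a quintic point on one of them. An elliptic curve over
$\F_{2^f}$ with $f\leq5$ has at most $44$ points, so there are very few possibilities for $D$
modulo $2$ (Section \ref{sec:local}). With one type of exception, the reduction is a cuspidal
divisor $C$ plus a divisor fixed by an automorphism $\sigma$. In Section \ref{sec:inj} we show
that a rational torsion divisor with zero reduction is principal. Applied to $(\sigma-1)(D-C)$,
this produces a function of too small a degree. Section \ref{sec:posrank} adapts the argument
to positive rank.

In the exceptional type $2$ is inert and $E$ has good reduction. Here the Hecke correspondence
at $2$ replaces $\sigma$, and we conclude with the residue theorem (Section \ref{sec:inert}).
Three curves of small gonality need a closer look at the function obtained
(Section \ref{sec:three}). Section \ref{sec:proof} completes the proof.

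\subsection*{Relation to earlier work}
Comparing $D$ with a cuspidal lift of its reduction, and applying $\dm a-1$ in positive rank,
are ideas from \cite{DN,N5}. For odd level, our Proposition \ref{prop:inj} is a case of a
theorem of Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.6]{NNWZZ}, who obtain it from the
unbounded denominators theorem by adapting an argument of Chi, Liu and Nie \cite{CLN}. We need
it for even level, where the special fibre is reducible and often non-reduced, and we prove it in
full. Najman's sextic classification \cite{N6} also works at $2$ for some odd levels, by a formal
immersion criterion checked on a computer. The use of a Frobenius lift modulo $p^2$ in Section
\ref{sec:inert} is in the spirit of Raynaud \cite{raynaud} and Buium \cite{buium}. Counting cusps
in the fibres of a function over $\F_2$ is a device familiar from gonality bounds \cite{DvH}.

\section{Notation and quoted results}\label{sec:prelim}

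Let $m\in\{1,2\}$, let $n\geq18$ be a multiple of $m$, and put $G=\tg mn$. The curve
$X=X_1(m,n)$ over $\Q$ classifies elliptic curves $E$ with an embedding of $G$, given by points
$P,Q$ of orders $m,n$. Its Jacobian is $J$. The group $\Aut(G)/\pm1$ acts on $X$ and contains the
diamond operators $\dm a$. A \emph{quintic point} is a non-cuspidal closed point of degree $5$,
regarded as a divisor. We rely on the following facts.

\begin{enumerate}
\item[(R1)] A prime dividing the order of a group in $\Phi(5)$ is at most $19$
\cite[Theorem 1.2]{DKSS}. The groups in $\Phi(1)$ have order at most $16$ \cite{mazur}. The set
$Y_0(n)(\Q)$ is empty unless $n\leq19$ or $n\in\{21,25,27,37,43,67,163\}$ \cite{mazur2,kenku}.

\item[(R2)] There is no function over $\Q$ of degree $5$ on $X_1(n)$ for $n\geq26$, or on
$X_1(2,n)$ for $18\leq n\leq24$. There is none of degree $6$ or $7$ on $X_1(n)$ for $n>30$, and
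none of degree $6$ on $X_1(2,22)$ or $X_1(2,24)$. This follows by Hilbert irreducibility from
\cite[Theorem 3]{DvH} and \cite[Theorem 1.1]{DS}.

\item[(R3)] The group $J(\Q)$ is finite for every $G$ in Lemma \ref{lem:list}, except possibly
for $G=\torz n$ with $n$ one of the following nineteen levels \cite[Theorem 3.1]{DEHMZ}. For
$n=63$ the group $(1+\dm8)J(\Q)$ is finite. The group $(\dm a-1)J(\Q)$ is finite for $a=2$ and
$n\in\{57,65,77,85,121,125,169,221,289,361\}$, and for
\begin{align*}
(n,a)={}&(91,3),\ (95,11),\ (133,64),\ (143,67),\\
&(187,122),\ (209,34),\ (247,144),\ (323,101).
\end{align*}
In each case $\dm a$ has order greater than $2$. These operators kill the newforms of positive
analytic rank listed in \cite{lmfdb}, so Kato's theorem \cite[Corollary 14.3]{kato} applies; see
\cite[\S\S6--7]{DN}.

\item[(R4)] Cuspidal divisors of degree $0$ are torsion in $J$ (Manin--Drinfeld). The gonality
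of $X_\C$ is at least $\frac{325}{2^{15}}\deg j$ \cite{abramovich,kim}. For odd $n$ this
exceeds $14$ when $n\geq57$ and $20$ when $n\geq77$.

\item[(R5)] A modular form for a finite index subgroup of $\SL_2(\Z)$ with Fourier coefficients
in $\Z$ is modular for a congruence subgroup \cite[Theorem 1.0.1]{CDT}. A congruence subgroup
which contains $-1$ and whose cusp widths divide $n$ contains $\Gamma(n)$ \cite{wohlfahrt}.

\item[(R6)] Both $X_1(28)$ and $X_1(30)$ have a quintic point \cite{vanHoeij}. On $X_1(28)$ one
such point is $(\theta,\theta^3-1)$ in the coordinates of \cite{sutherland}, where
$\theta^5-\theta^4-2\theta^3-\theta^2+2\theta+2=0$.
\end{enumerate}

\subsection{The model at \texorpdfstring{$2$}{2}}
Write $n=2^kM$ with $M$ odd. Let $\XX$ be the normalization in $X$ of the projective $j$-line
over $\Z_2$, and $\XX_s$ its special fibre. For a divisor $A$ on $X_{\Q_2}$, let $\ol A$ be the
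zero-cycle obtained by reducing its geometric points. We write $z=-x/y$ for the parameter of the
formal group of a Weierstrass model. The following description comes from
\cite[Chapters 5, 7, 10, 12, 13]{KM}.

The reduced components $Z_H$ of $\XX_s$ are indexed by the cyclic $2$-subgroups $H\subseteq G$
with $G/H$ cyclic. They all pass through every supersingular point and are otherwise disjoint.
A point with ordinary or multiplicative reduction reduces to $Z_H$, where $H$ is the kernel of
reduction on $G$. An automorphism of $G$ which is the identity modulo $H$ fixes $Z_H$ pointwise.
If $M\geq5$, then $\XX$ is regular, it is a fine moduli scheme away from the cusps, and $Z_H$ is
smooth of multiplicity $\varphi(\#H)$.

The Tate curve with period $q^n$ and the points $P=(-1)^{m-1}$, $Q=q$ defines a rational cusp
$c_0$, with completed local ring $\Z_2[[q]]$. Let $Z$ be the component through $c_0$. The map
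$(E,P,Q)\mapsto(E/\dm{MQ},Q)$ makes $Z$ the Igusa covering of level $2^k$ of $X_1(M)_{\F_2}$. It
has group $(\torz{2^k})^\times$, taken modulo $\pm1$ if $M=1$, and is totally ramified at the
supersingular points and \'etale elsewhere. Hence
\[
w=j(E/\dm{MQ})
\]
is an \'etale coordinate at the ordinary points of $Z$. Its expansion at $c_0$ is $j(q^M)$.

Let $\mathrm{Fr}$ be the lift of Frobenius along the ordinary locus of $Z$ given by dividing by
the canonical subgroup. It acts by $q\mapsto q^2$. For $m=2$ let $\iota(E,P,Q)=(E,P,P+Q)$, which
acts by $q\mapsto-q$. Since
$j(q)\equiv q^{-1}\prod(1-q^r)^{-24}\equiv q^{-1}\prod(1-q^{2r})^{-12}\pmod 4$, the
$q$-expansion principle gives
\begin{equation}\label{eq:mod4}
w\circ\mathrm{Fr}\equiv w^2,\qquad w\circ\iota\equiv-w\pmod4 .
\end{equation}
For $m=1$ we write $Z_a$ for the component with $\#H=2^a$, so that $Z_0=Z$.

\begin{lemma}\label{lem:int}
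If $m=1$, $k\geq2$ and $M\geq5$, then $Z_0$ and $Z_1$ meet with multiplicity at least
$2\cdot4^{k-2}$ at each supersingular point.
\end{lemma}

\begin{proof}
Put $z_i=z(2^iMQ)$. Generically, $z_{k-1}$ has the valuation of $2$ along $Z_a$ for $a\geq1$,
and $z_{k-2}^2$ has this valuation for $a\geq2$. Along the other components they are units. So
$z_{k-1}/z_{k-2}^2$ is a local equation for $Z_1$. On $Z_0$ we have
$[2](z)=a_1z^2+(\text{unit})z^4$, the orders of the $z_i$ increase strictly, and
$[2](z_{k-1})=0$ gives $\ord a_1=2\ord z_{k-1}$. Therefore $\ord z_i=4^i\ord z_0$ for $i<k$.
\end{proof}

\section{The groups to be considered}\label{sec:groups}

\begin{lemma}[{\cite[\S7]{DN}}]\label{lem:list}
A group in $\Phi(5)\setminus\Phi^\infty(5)$ contains $\tg2n$ with $n\in\{18,20,22,24\}$, or
$\torz n$ with $n$ one of the nineteen levels in \textup{(R3)} or one of
\[
26,28,30,32,34,36,38,40,42,44,48,50,\qquad 27,33,35,39,45,49,51,55,75,119.
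\]
\end{lemma}

\begin{proof}
The Weil pairing gives $m\leq2$. The cyclic orders listed are the $n\geq26$ whose proper
divisors are at most $25$ and whose prime factors are at most $19$. Now use (R1) and
\eqref{eq:inf}.
\end{proof}

By (R1), an embedding of one of these groups in $E(K)$ with $[K:\Q]=5$ gives a quintic point. If
$E(K)$ has a point $Q$ of order $4r$, then
\begin{equation}\label{eq:isog}
\tg2{2r}\subseteq (E/\dm{2rQ})(K).
\end{equation}
So $\torz{40}$, $\torz{44}$ and $\torz{48}$ are excluded once $\tg2n$ is excluded for
$n=20,22,24$. From now on $G$ is one of the other $42$ groups, $D$ is a quintic point of $X$, and
$E/K$ is the corresponding curve. We will prove the following.

\begin{theorem}\label{thm:points}
The curves $X_1(28)$, $X_1(30)$ and $X_1(2,18)$ have exactly $6$, $8$ and $18$ quintic points.
For the other groups $G$ there are none.
\end{theorem}

\begin{table}[H]
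\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
$G$ & settled in\\
\midrule
$\torz n$ with $n$ odd and not among the levels of (R3) & Corollary \ref{cor:rank0}\\
$\torz{50}$, $\tg2{22}$, $\tg2{24}$ & Corollary \ref{cor:rank0}\\
$\torz n$ for the nineteen levels of (R3) & Proposition \ref{prop:posrank}\\
$\torz n$, $n=26,30,32,34,38,42$ & Proposition \ref{prop:inert}\\
$\tg2{18}$, $\tg2{20}$, $\torz{36}$ & Proposition \ref{prop:218}\\
$\torz{28}$ & Proposition \ref{prop:28}\\
\bottomrule
\end{tabular}
\medskip
\caption{The proof of Theorem \ref{thm:points}.}
\end{table}

\begin{lemma}\label{lem:free}
The group $\Aut(G)/\pm1$ acts freely on the set of quintic points.
\end{lemma}

\begin{proof}
Suppose that $\sigma\neq1$ fixes $D$. It induces an automorphism of $K$ of order $1$ or $5$. If
a non-trivial power of $\sigma$ is trivial on $K$, then $E$ has an automorphism other than $\pm1$
which preserves $G$. That automorphism is determined by its action on $G$, so it is defined
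over $K$. This is impossible as $[K:\Q]$ is odd. Otherwise $\sigma$ has order $5$ and generates
$\Aut(K)$. Then $\sigma$ is a diamond operator, so $5\mid\varphi(n)$ and $D$ maps to a rational
point of $Y_0(n)$. By (R1) this happens at none of our levels.
\end{proof}

\section{The reduction of a quintic point}\label{sec:local}

For a prime $v\mid2$ of $K$, let $e_v$ and $f_v$ be its ramification index and residue degree,
and let $D_v$ be the corresponding closed point of $X_{\Q_2}$. It has degree $d_v=e_vf_v$, and
$D=\sum D_v$.

A point is \emph{mild} if $n$ is odd, or if it reduces to a non-supersingular point of some
$Z_H$ with $\#H\leq4$. We call $v$ \emph{cuspidal} if $D_v$ is mild and $\ol{D_v}$ is the
reduction of an effective $\Q$-rational cuspidal divisor. For $n\in\{24,32\}$ let $T'\in2G$ have
order $4$ and put $T=2T'$. We call $D_v$ \emph{deep} if, on a minimal model, $T'$ lies in the
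kernel of reduction and $2\mid z(T)z(T')$. This condition persists over extensions of $K_v$,
since passing to a new minimal model does not decrease the valuation of $z$.

\begin{lemma}\label{lem:types}
A prime $v\mid 2$ which is not cuspidal is of one of the following types.
\begin{enumerate}
\item The reduction is multiplicative, and $\ol{D_v}$ is a cusp of degree $d_v\geq3$. Either
$n\in\{33,34,45,75\}$, or $7\mid n$ and $\ol{D_v}$ is one of the two cubic points in the
reduction of a cusp with residue field $\Q(\zeta_7)$.
\item The reduction is supersingular, $n=33$ and $d_v=5$.
\item The reduction is ordinary, $4\mid mn$ and $H\neq0$. Either $d_v\geq4$, or $n=28$ and
$d_v=3$. If $n\in\{18,20,28\}$, then $\#H=2$ and $\ol{D_v}$ is a closed point of degree $d_v$.
\item The point $D_v$ is deep, $n\in\{24,32\}$ and $d_v\geq4$.
\item The reduction is ordinary, $m=1$, $f_v=5$, and the reduced curve has exactly $n$ points,
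so $n\leq44$ is even. Either $H=0$ or $n\equiv2\pmod4$.
\end{enumerate}
Outside type \textup{(4)} the point $D_v$ is mild. In types \textup{(1)--(3)} the cycle
$\ol{D_v}$ is fixed by some $\sigma\neq1$ in $\Aut(G)/\pm1$.
\end{lemma}

\begin{proof}
An elliptic curve over $\F_{2^f}$ has at most $5,9,14,25,44$ points for $f=1,\dots,5$, and the
number is even exactly when the curve is ordinary. If the reduction at $v$ is ordinary or
multiplicative, the formal group is an unramified twist of $\widehat{\mathbb G}_m$, so
$\varphi(\#H)\mid e_v$.

\emph{Points which are not mild.} First let $M\geq5$ and $n$ be even. Then $\#H\leq4$, and a
point of order $M$ rules out additive reduction. If the reduction were supersingular, then by
regularity $e_v$ would be at least the sum of the multiplicities of the components. This sum is
$6$ for $M=5$, at least $3$ for $M\in\{7,9,11\}$, and $2$ for $M\geq13$. In the last two cases
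$f_v\geq2$ and $f_v\geq3$ respectively. So $d_v\geq6$, which is absurd, and $D_v$ is mild.

Now let $n\in\{24,32\}$. If the reduction is ordinary or multiplicative with $\#H\geq8$, then
$T'\in H$ and $v(z(T))=e_v=4$, so we have type (4). If it is supersingular or additive, then
$v(a_1)\geq1$ and $T'$ is in the kernel of reduction. Indeed, in the additive case the
$2$-part of the special fibre of the N\'eron model is killed by $8$, and by $2$ if $E(K_v)$ has a
point of order $3$. Put $t=v(z(T))$ and write
\[
[2](z)=2z\cdot(\text{unit})-a_1z^2+z^4(\cdots).
\]
From $2T=0$ we get $e_v>t$. From $2T'=T$ we then get $t\geq\min(v(a_1)+2,4)\geq3$. So $3t>e_v$,
and $2T=0$ gives $e_v=v(a_1)+t$. As $e_v\leq5$, this forces $t=e_v-1$. We have type (4) again.

\emph{Mild points with good reduction.} The order of the reduced curve is divisible by
$\#(G/H)$. If $n$ is odd, this order is $n$ and the curve is supersingular over $\F_{32}$. Its
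trace is then $0$ or $\pm8$, so $n=33$. The Frobenius $\pi$ of $y^2+y=x^3$ satisfies $\pi^2=-2$,
so $\dm2$ fixes every closed supersingular point. This is type (2).

If $n$ is even and $H=0$, or if $mn\equiv2\pmod4$, the order is divisible by $n\geq26$ and we get
type (5). In the remaining cases the bounds above give type (3). Let $R\in H$ have order $2$, and
let $\lambda:G\to\torz2$ be a surjection with $\lambda(R)=0$. Then
$\sigma(g)=g+\lambda(g)R$ fixes $Z_H$ pointwise.

\emph{Mild points with multiplicative reduction.} By the theory of the Tate curve, a geometric
cusp is given by a subgroup $G'\subseteq G$ with isomorphisms $G'\simeq\mu_r$ and
$G/G'\simeq\torz d$, up to a common sign. Its field is $\Q(\zeta_r)$ if $d>2$, and
$\Q(\zeta_r)^+$ otherwise. The $2$-part of $G'$ is $H$, and reduction forgets the isomorphism on
$H$. If the field has just one prime above $2$, the closed cusp therefore reduces to
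$\varphi(\#H)$ times a closed point. Since $\varphi(\#H)\mid e_v$, a prime $v$ reducing to such a
point is cuspidal.

Otherwise there are several primes above $2$, of residue degree at most $5$. Let $r'$ be the odd
part of $r$. As $31\nmid n$, either $d>2$ and $r'\in\{7,15\}$, or $d\leq2$ and
$r'=M\in\{17,33\}$. The residue degrees are $3,4,4,5$ respectively, and we have type (1). If
$\gcd(r',n/r')=1$, take $a\equiv2\pmod{r'}$ and $a\equiv1\pmod{n/r'}$. Then $\dm a$ acts on the
cusp as Frobenius. For $n=45,49,75$ the cusp is fixed by $\dm{16},\dm8,\dm{16}$ respectively.
\end{proof}

In every type $d_v\geq3$, so at most one prime $v$ fails to be cuspidal. We denote by $C$ an
effective $\Q$-rational cuspidal divisor with the same reduction as the sum of the other $D_{v'}$.

\section{Injectivity of reduction and the rank zero cases}\label{sec:inj}

\begin{proposition}\label{prop:inj}
Let $A$ be a $\Q$-rational divisor on $X$ whose class is torsion. Suppose that over $\Q_2$ we
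have $A=A_1+A_2$, where $A_1$ is supported on mild points and $\ol{A_1}=0$, and where either
$A_2=0$ or $A_2=(\dm{1+n/2}-1)D_v$ with $D_v$ deep. Then $A$ is principal.
\end{proposition}

\begin{proof}
The curve $X_\C$ has no non-trivial unramified covering by a congruence modular curve. Indeed,
the group of such a covering contains
$\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$, and $\Gamma(n)$ by (R5). Together
these generate the group of $X$.

\emph{Step 1: we may assume $M\geq5$.} If $n\in\{24,32\}$, pull $A$ back to $X_1(m,5n)$. By the
preceding remark, pullback is injective on divisor classes. Points remain mild or deep. The
reduction of the pullback of a point depends only on the reduction of that point, because on
the normal model of a Galois closure the fibres are orbits. So the hypotheses are preserved.

\emph{Step 2: triviality on half of the fibre.} Put $F=\sum_H\lceil\varphi(\#H)/2\rceil Z_H$,
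with ideal sheaf $I$. We claim that the closure of $A$ restricts to the zero Cartier divisor on
$F$. Near the reduction of a mild point $F$ is the smooth curve $Z_H$, on which $A_1$ cuts out
$\ol{A_1}/\varphi(\#H)=0$.

Let $\xi$ be a deep point, viewed as a point of $\XX$ with values in its ring of integers, and let
$\xi'=\dm{1+n/2}\xi$. Their level structures differ by $T$, so $\xi\equiv\xi'$ modulo $z(T)$. (At
a cusp the Tate parameters of the two points differ by signs, so they agree modulo $2$.) A local
equation of $F$ divides $z(T)$ at $\xi$. Away from the supersingular points this holds because
$z(T)$ has the valuation of $2$. At a supersingular point $\ddiv z(T')\leq\XX_s-F$, since
$z(T')^2$ has the valuation of $2$ along each component on which it vanishes. So the equation of
$F$ divides $2/z(T')$, which divides $z(T)$ at $\xi$. The closure of $\xi$ is defined by the
Fitting ideal of $\xi_*\OO$, and Fitting ideals commute with base change. Hence $\xi$ and $\xi'$
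cut out the same divisor on $F$, which proves the claim.

Suppose that $A$ is not principal. Replacing it by a multiple, we may assume that its class has
prime order $\ell$, say $\ell A=\ddiv f$. The vertical part of the divisor of $f$ on $\XX$ has
degree $0$ on every component, so it is a multiple of $\XX_s$, and we remove it by scaling $f$.
By the claim, the closure of $A$ has local equations $s_i$ with $s_i/s_j\equiv1\pmod I$. The
functions $u_i=f/s_i^\ell$ are units.

\emph{Step 3: $\ell$ odd.} The $u_i$ glue to a unit on the reduced fibre, which must be $1$. On
the formal completion of $\XX$ they therefore have unique $\ell$-th roots reducing to $1$, and
the $s_iu_i^{1/\ell}$ glue. So $\OO(A)$ is formally trivial, hence trivial, a contradiction.

\emph{Step 4: $\ell=2$.} Since $2\in I$, the $u_i$ glue to a unit on $2F=\XX_s+F_1$, where $F_1$
is the connected union of the components of multiplicity one. Multiplication by $2$ gives an
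exact sequence $0\to\OO_{F_1}\to\OO_{2F}\to\OO_{\XX_s}\to0$, and $H^0(\OO_{\XX_s})=\F_2$ by
\cite[Corollary 9.1.24]{liu}. Thus $H^0(\OO_{2F})=\torz4$. At $c_0$ we obtain
\[
f=\pm s^2(1+4b),\qquad s\in\operatorname{Frac}\Z_2[[q]],\quad b\in\Z_2[[q]].
\]
So $f$ is a constant times a square in $\operatorname{Frac}\Z_2[[q]]$. The same holds in
$\operatorname{Frac}\Z_p[[q]]$ for odd $p$, by Weierstrass preparation, because all zeros and
poles of $f$ have even order.

Let $y\in\Q((q))$ be a square root of $f$ divided by its leading coefficient. Multiply $y$ by a
polynomial in $j$ so that it has no poles outside the cusps. Then $y^2$ has bounded denominators.
As $y\in\operatorname{Frac}\Z_p[[q]]$ and $\Z_p((q))$ is integrally closed for every $p$, so does
$y$. By (R5), applied to a multiple of $y\Delta^r$ with $r$ large, $y$ is a congruence modular
function. But $y$ generates a non-trivial unramified double covering of $X_\C$, a contradiction.
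\end{proof}

\begin{remark}\label{rem:g}
Let $M\geq5$ and $\ddiv f=A^+-A^-$. Suppose that the effective divisors $A^\pm$ have the same
reduction, supported on the smooth locus of $\XX$. As in Step 2, we can scale $f$ so that its
divisor has no vertical part. It then restricts to a unit on $\XX_s$, so $f=1+2g$ with
$g\in H^0(\XX,\OO(A^-))$.
\end{remark}

\begin{corollary}\label{cor:rank0}
If $J(\Q)$ is finite, then $K$ has a non-cuspidal prime $v\mid 2$, and one of the following holds:
\begin{enumerate}
\item[(a)] $v$ has type \textup{(5)} and $n\in\{26,28,30,32,34,36,38,42\}$;
\item[(b)] $G=\tg2{18}$ or $\tg2{20}$, and $v$ has type \textup{(3)} with $f_v=4$;
\item[(c)] $G=\torz{28}$ and $v$ has type \textup{(1)} or \textup{(3)}.
\end{enumerate}
\end{corollary}

\begin{proof}
If all primes are cuspidal, then $D\sim C$ by Proposition \ref{prop:inj}, which contradicts
(R2). In types (1)--(3) take $\sigma$ from Lemma \ref{lem:types}, and in type (4) take
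$\sigma=\dm{1+n/2}$. The proposition gives
\begin{equation}\label{eq:sym}
\sigma D+C\sim D+\sigma C.
\end{equation}
Since $\sigma D\neq D$ by Lemma \ref{lem:free}, there is a function of degree between $5$ and
$10-d_v$. By (R2), only (b) and (c) remain.
\end{proof}

\section{The cases of positive analytic rank}\label{sec:posrank}

\begin{proposition}\label{prop:posrank}
At the nineteen levels of \textup{(R3)}, $X_1(n)$ has no quintic point.
\end{proposition}

\begin{proof}
If $7\nmid n$, then $\ol D=\ol C$ by Lemma \ref{lem:types}. So $(\dm a-1)(D-C)$ is principal by
(R3) and Proposition \ref{prop:inj}. It is non-zero by Lemma \ref{lem:free}, and gives a function
of degree at most $10$, contrary to (R4).

If $7\mid n$, choose $b\equiv-1\pmod7$ with $b\equiv1\pmod{n/7}$. Then $\dm b$ exchanges the two
cubic points of type (1). So $D'=D+\dm bD$ has the same reduction as an effective rational
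cuspidal divisor $C'$. For $n=63$ we have $\dm b=\dm8$, so $D'-C'$ is torsion by (R3) and (R4).
It is therefore the divisor of a function of degree $10$. For $n=77,91,133$ the divisor
$(\dm a-1)(D'-C')$ is principal, and it is non-zero because $\dm a\notin\{1,\dm b\}$. It gives a
function of degree at most $20$. Both conclusions contradict (R4).
\end{proof}

\section{The inert case}\label{sec:inert}

Suppose that $v$ has type (5). If $n\equiv2\pmod4$, the Atkin--Lehner automorphism at $2$ is
defined over $\Q$ and exchanges $Z_0$ and $Z_1$. So we assume that $\ol D$ lies on $Z=Z_0$. It is
a closed point of degree $5$. Let $\xi\in Z(\F_{32})$ be one of its geometric points, let $S$ be
the sum of the supersingular points of $Z$, and put $\eta=dw/w$. The differential $\eta$ has
residue $1$ at each cusp of $Z$, no other poles outside $S$, and no zeros outside $S$.

\begin{lemma}\label{lem:res}
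Put $\mu=1$ if $n\equiv2\pmod4$, $\mu=3$ if $n=28$, and $\mu=6$ if $n=32$. Then:
\begin{enumerate}
\item $\mu\deg S\leq10$;
\item if $\omega=u\,dx$ is a differential on $Z$ over $\F_2$ with poles bounded by $\mu S$, where
$x$ is \'etale at $\xi$ and $(du/dx)(\xi)=0$, then
$\Tr_{\F_{32}/\F_2}\bigl((\omega/\eta)(\xi)\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(E,Q)$ be the sum of the two points $(E/\dm{\frac n2Q},R)$ with $2R=Q$ on $E$. This
correspondence is defined over $\Q$, and along the ordinary locus of $Z$ it is pullback by
$\mathrm{Fr}$. So $V(D)$ and $2D$ have the same reduction. By Proposition \ref{prop:inj} and
Remark \ref{rem:g},
\[
V(D)-2D=\ddiv(1+2g),
\]
where the poles of $g$ are bounded by $2D$. For $n=32$ we apply the remark on $X_1(160)$.

Let $w_0$ be the value of $w$ at the point of $D$ above $\xi$. By \eqref{eq:mod4}, near $\xi$ the
divisor $V(D)$ has an equation congruent to $w^2-w_0^2+2\delta$ modulo $4$, with $\delta$ an
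integral constant. Dividing by $(w-w_0)^2$, we find that on $Z$
\begin{equation}\label{eq:pp}
g=\frac{w_0}{w-w_0}+\frac{\delta}{(w-w_0)^2}+(\text{regular at }\xi).
\end{equation}

The function $g$ is constant on the union of the other components, and we subtract this
constant. Then $g|_Z$ vanishes on $\mu S$. For $n\equiv 2\pmod 4$ this is clear, and for $n=28$ it
follows from Lemma \ref{lem:int} and the vanishing on $Z_2$. For $n=32$ that lemma gives order at
least $128$ on the component $Z_0$ of level $160$. This component has ramification index
$12\cdot16/8=24$ over $Z$, so the order on $Z$ is at least $6$.

By \eqref{eq:pp}, $g|_Z$ is non-constant of degree at most $10$, which proves (1). The condition
on $\omega$ in (2) does not depend on $x$, since second derivatives vanish in characteristic
$2$. Taking $x=w$, we see from \eqref{eq:pp} that $g\omega$ has residue $(\omega/\eta)(\xi)$ at
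$\xi$. It has no poles outside $\ol D$, so (2) is the residue theorem.
\end{proof}

To calculate in $\F_{32}$, let $\alpha^5=\alpha^2+1$. Then $\alpha^i+\alpha^j=1$ for
$\{i,j\}=\{1,18\},\{3,29\},\{7,22\}$ and for the pairs obtained from these by repeated doubling
modulo $31$. The elements of trace $1$ are the conjugates of $1,\alpha^3,\alpha^5,\alpha^{11}$.
Put
\[
h=x^2+x+1,\qquad h_1=x^3+x+1,\qquad h_2=x^3+x^2+1.
\]
At $x=\alpha$ the values of $x+1,h,h_1,h_2$ are $\alpha^{18},\alpha^{11},\alpha^{27},\alpha^8$.
A prime will denote $d/dx$.

\begin{proposition}\label{prop:inert}
Type \textup{(5)} does not occur for $n=26,28,32,34,38,42$. The curve $X_1(30)$ has exactly $8$
quintic points.
\end{proposition}

\begin{proof}
\emph{The levels $34$, $38$, $42$.} Here $\deg S=12,15,16$, contrary to Lemma \ref{lem:res}(1).

\emph{The levels $26$ and $28$.} In both cases $Z$ is a double covering of a line:
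\[
y^2+h_1y=x^2+x\quad(n=26),\qquad\quad y^2+y=x^2(x+1)^3/h^3\quad(n=28).
\]
The first equation is the model of $X_1(13)$ in \cite{sutherland}, with $x$ replaced by $x+1$.
The second is the condition $y^2+y=(a_1a_2+a_3)/a_1^3$ for a point of order $4$, applied to the
universal curve over $X_1(7)$. That curve has $a_1=h$, $a_2=a_3=x(x+1)^2$ and discriminant
$x^7(x+1)^7h_2$. In both cases the diamond group is generated by the covering involution and an
element acting on the line with order $3$, and
\[
\eta=d\log\bigl(x(x+1)h_2\bigr)=\frac{h^2\,dx}{x(x+1)h_2}.
\]
For $n=28$ this is read off from the discriminant. For $n=26$, the six rational cusps lie over
$0,1,\infty$. The sextic cusp lies over an unramified cubic point, hence over $h_2=0$. So the two
sides differ by a holomorphic differential invariant under $\dm3$, and this is zero because
$X_1(13)/\dm3$ has genus $0$. In particular $S$ lies over $hh_1=0$ for $n=26$, and over $h=0$ for
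$n=28$.

The group $\mathrm{PGL}_2(\F_2)$ permutes the six irreducible quintics simply transitively. Up to
diamond operators and conjugation we thus have $x(\xi)\in\{\alpha,\alpha+1\}$. No point over
$\F_{32}$ has $x=\alpha+1$, since $\Tr\alpha^3=\Tr\alpha^6=1$. So we may take
$\xi=(\alpha,\alpha^9)$ for $n=26$ and $\xi=(\alpha,\alpha^{28})$ for $n=28$. At these points
$\eta/dx=\alpha^{26}$.

For $n=26$ put $u=(x+1)^3h_1+x^2(y+x^2)$ and $\omega=u\,dx/(hh_1^2)$. The function $u$ vanishes
where $h_1=0$, so the poles of $\omega$ are bounded by $S$. At $\xi$ we have $y'=\alpha^{17}$,
$u=\alpha^{10}$ and $u'=\alpha^{30}$, whence $(u/h)'=0$. For $n=28$ put $\omega=xy\,dx/h^2$, whose
poles are bounded by $3S$. At $\xi$ we have $y'=\alpha^{27}$, whence $(xy)'=0$. In both cases
$\omega/dx=\alpha^7$ at $\xi$. So $(\omega/\eta)(\xi)=\alpha^{12}$ has trace $1$, contrary to
Lemma \ref{lem:res}(2).

\emph{The level $32$.} Here $Z$ is a cyclic covering of degree $8$ of the $w$-line, totally
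ramified at $w=0$. In characteristic $2$ each upper ramification break of a cyclic extension is
at least twice the previous one. The breaks are thus at least $1,2,4$, and the different has
exponent at least $2+2\cdot3+4\cdot5=28$. So $\eta$ vanishes to order at least $20$ at $S$, and
Lemma \ref{lem:res}(2) applies to $dw/w^2$ and $dw/w^4$.

It follows that $b=1/w(\xi)$ satisfies $\Tr b=\Tr b^3=0$. By Newton's identities
$b^5+b^3+1=0$, so we may assume $b=\alpha^{30}$. There are $19$ non-zero $x$ with
$\Tr x=\Tr(\alpha^{15}/x)$, so $y^2+xy=x^3+b$ has $40$ points and its twist has $26$. But one of
the two is isogenous to the reduction of $E$, which has $32$ points.

\emph{The level $30$.} The curve $Z=X_1(15)_{\F_2}$ has genus $1$ and four rational points, so it
is $y^2+y=x+1/x$. Its $16$ cusps are all of its points over $\F_{16}$. They lie over $0$,
$\infty$ and the roots of $N=(x^5+1)h=h_1^2+xh_2^2$. So $\eta$ and $d\log(xyN)$ differ by $0$ or
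$dx/x$. Replacing $y$ by $y+1$ if necessary, we get
\[
\eta=d\log(xyN)=\frac{\psi^2\,dx}{xyN},\qquad \psi=(x+1)h_2+h_1y.
\]
The function $\psi$ has poles of orders $8$ and $1$ over $x=\infty$ and $x=0$. Its zeros are the
point $(1,0)$ and the eight points of $S$.

The diamond operators are the translations by $Z(\F_2)$. We have
$Z(\F_{32})\simeq\torz4\times\torz{11}$, and Frobenius acts on $\torz{11}$ with order $5$. So the
eight closed points of degree $5$ form two diamond orbits, which are exchanged by
$y\mapsto y+1$. They are represented by $(\alpha,\alpha^{12})$ and $(\alpha,\alpha^{23})$.

Put $u=x^4+1+hy$ and $\omega=u\,dx/(x\psi)$. Since $u(1,0)=0$, the poles of $\omega$ are bounded
by $S$. At $(\alpha,\alpha^{23})$ we have
\[
y'=\alpha^3,\quad u=\alpha^{25},\quad u'=\alpha^{30},\quad x\psi=\alpha^{11},\quad
(x\psi)'=\alpha^{16},\quad N=\alpha^{13}.
\]
So $(u/x\psi)'=0$ and $\omega/\eta=uyN/\psi^3=1$, and Lemma \ref{lem:res}(2) excludes this orbit.
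Two quintic points with the same reduction are linearly equivalent, hence equal by (R2). This
leaves at most four quintic points for each of $Z_0$ and $Z_1$. By (R6), Lemma \ref{lem:free} and
the Atkin--Lehner automorphism, all eight exist.
\end{proof}

\section{Three curves of small gonality}\label{sec:three}

\begin{proposition}\label{prop:218}
The curves $X_1(2,20)$ and $X_1(36)$ have no quintic point, and $X_1(2,18)$ has exactly $18$.
\end{proposition}

\begin{proof}
We start with case (b) of Corollary \ref{cor:rank0}, where $C$ is a rational cusp. After applying
an automorphism of $G$, the quartic point $\ol{D_v}$ lies on $Z$ and $\sigma=\iota$. The
description of the cusps in Section \ref{sec:local} shows that $\iota$ fixes every cusp of $X$
which reduces to $Z$. So by \eqref{eq:sym} and (R2), $\ol C$ lies on another component.

Let $\ddiv f=\iota D+C-D-\iota C$ with $f(c_0)=1$. Then $f\cdot\iota^*f=1$, so $f=\pm1$ at all
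cusps reducing to $Z$. Write $f=1+2g$ as in Remark \ref{rem:g}. On $Z$ the function $g$ takes a
value in $\{0,1\}$ at each of the eight cusps. By \eqref{eq:mod4}, near a point of $\ol{D_v}$ the
function $f$ is congruent modulo $4$ to a unit times $(w+w_0)/(w-w_0)$, with $w_0$ a unit. So
$g|_Z$ has a simple pole there, and has degree $4$. Its fibres over $0$ and $1$ therefore consist
exactly of the cusps.

For $n=20$ the unique supersingular point of $Z$ is rational and would be a ninth point in these
fibres. So $X_1(2,20)$ has no quintic point.

For $n=18$ the three components are copies of $X_1(9)_{\F_2}\simeq\mathbb P^1$. They have cusps
of degrees $1,1,1,2,3$ and meet in a supersingular point $s$ of degree $3$. One of the two fibres
of $g|_Z$ consists of the cubic cusp and a rational cusp. This leaves three possibilities for
$g|_Z$ up to adding a constant, and the diamond group permutes them transitively. It also acts
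freely on the three quartic points of $Z$. So $\ol{D_v}$ determines $g|_Z$, and with it the value
$g(s)\in\F_8\setminus\F_2$, up to adding a constant.

On the component through $\ol C$, the only possible pole of $g$ is a simple one at $\ol C$, since
$\iota\ol C$ lies on the third component. As $g(s)\notin\F_2$, the restriction has degree $1$.
Such a function is determined by its value at $s$, because $\mathrm{PGL}_2(\F_2)$ acts freely on
$\F_8\setminus\F_2$. Hence $\ol D$ is determined by $\ol{D_v}$ (nine choices) and the component
of $\ol C$ (two choices). By Proposition \ref{prop:inj} and (R2) there are at most $18$ quintic
points.

As $\Aut(G)/\pm1$ has order $18$, it remains to exhibit one of them. The first example was found
in \cite{N5}; the following form can be checked by hand. Let $K=\Q(\nu)$ with
$\nu^5+\nu^4-4\nu^3+5\nu-2=0$. This polynomial has no rational root and has an irreducible quartic
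factor modulo $2$, so it is irreducible. Put $t=2\nu-\nu^3$ and
\[
E:\ y^2+cxy+y=x^3,\qquad c=\frac{t^3-3t^2+1}{t^2-t}.
\]
This is Kubert's curve with a point $Q$ of order $9$ \cite{kubert}, with $3Q$ moved to $(0,0)$.
We have $c=\nu^{-2}-2\nu$, since
\[
\nu^2(t^3-3t^2+1)=37\nu^4-45\nu^3-45\nu^2+91\nu-30=(1-2\nu^3)(t^2-t).
\]
The points of order $2$ have $x=-1/U^2$ with $U^3-cU-2=0$. One root is $1/\nu$. With
$\rho=\nu^2+\nu-2$, the numbers $1/\nu$, $\nu\rho$, $2/\rho$ have sum $0$ and product $2$, so they
are the three roots. Thus $\tg2{18}\subseteq E(K)$.

Finally, a quintic point of $X_1(36)$ has type (5), so $2$ is inert in its field. By
\eqref{eq:isog} it gives a quintic point of $X_1(2,18)$ with the same field, and this contradicts
$f_v=4$.
\end{proof}

\begin{proposition}\label{prop:28}
The quintic points of $X_1(28)$ are the six diamond translates of van Hoeij's point.
\end{proposition}

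\begin{proof}
The special fibre is $Z_0+Z_1+2Z_2$. The components $Z_1$ and $Z_2$ are rational, and $Z_0$ is
the hyperelliptic curve of genus $3$ from Section \ref{sec:inert}. The divisor $S$ consists of two
geometric points, both ramified in $x:Z_0\to\mathbb P^1$. By Lemma \ref{lem:int}, a function on
$\XX$ which is regular at $S$ has the following properties.
\begin{enumerate}
\item[(i)] If it vanishes on $2S$ in $Z_0$, then it vanishes on $2S$ in $Z_1$.
\item[(ii)] If it is zero on $Z_2$ and on one of $Z_0,Z_1$, then it vanishes on $3S$ in the other.
\item[(iii)] If it is zero on $Z_0$ and $Z_1$, then it vanishes on $2S$ in $Z_2$.
\end{enumerate}

Suppose that an effective divisor $B$ moves in a pencil and that its closure satisfies
$B\cdot Z_2\leq1$. Then some $g\in H^0(\XX,\OO(B))$ is non-constant on $Z_0\cup Z_1\cup Z_2$. To
see this, choose $g$ so that $1,g$ are part of a basis. If $g$ were constant there, we could
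assume that it vanishes on all three components. As $2\nmid g$, it would vanish to order exactly
$1$ along $Z_2$. This gives the contradiction
\[
0=Z_2\cdot\ddiv g\geq Z_2\cdot(Z_0+Z_1+Z_2)-1=\tfrac12Z_2\cdot(Z_0+Z_1)-1\geq1.
\]

\emph{Type \textup{(3)}.} The operator $\sigma=\dm{15}$ fixes $Z_1$ and $Z_2$ pointwise and is
the hyperelliptic involution on $Z_0$. Let $C_0$ be the part of $C$ that reduces to $Z_0$, of
degree $r\leq2$. Then $\sigma D+C_0\sim D+\sigma C_0$ by Proposition \ref{prop:inj}, and $r>0$ by
(R2). So $B=D+\sigma C_0$ has degrees $2r$, $5-r$, $0$ on $Z_0$, $Z_1$, $Z_2$.

Take $g$ as above, normalized to be zero on $Z_2$. On $Z_0$ its poles are bounded by $r$ fibres
of $x$, so it is a function of $x$. It vanishes on $S$, hence on $2S$, and by (i) it also
vanishes on $2S$ in $Z_1$. On one of $Z_0,Z_1$ the degree of $B$ is less than $4$, so $g$ is zero
there. On the other the degree is less than $6$, so $g$ is zero by (ii). This is a contradiction.

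\emph{Type \textup{(1)}.} By Proposition \ref{prop:inert}, every quintic point now has type (1).
So $\ol D=\gamma+\ol C$, where $\gamma$ is one of the two cubic cusps of $Z_0$ and $\deg C=2$.
There are three quadratic cusps $C_1,C_2,C_3$, and they reduce to distinct points of $Z_2$. Either
$C$ is one of these, or $\ol C$ avoids $Z_2$.

For van Hoeij's point the first alternative holds. Indeed, $\Q(\theta)$ has a prime with
$v(\theta)=1$ and $v(2)=2$. With $(x,y)=(\theta,\theta^3-1)$, the Tate normal form has
$b=rs(r-1)$ and $c=s(r-1)$, and the abscissa of $7Q$ is $rs(1-x)/x^2$, where
\[
r-1=\frac{(1-x)(y-1)}{x(xy-1)},\qquad s-1=\frac{1-y}{xy}
\]
(see \cite{sutherland}). Both $r-1$ and $s-1$ have valuation $1$. So the model is minimal and $7Q$
reduces to zero, which means that $\#H=4$. The operator $\dm9$ fixes the cubic cusps and permutes
the $C_i$ cyclically, while $\dm{15}$ fixes the $C_i$ and exchanges the cubic cusps. Hence for each
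$i$ van Hoeij's point has a translate $D_i$ with reduction $\gamma+\ol{C_i}$.

By Proposition \ref{prop:inj} we have $D+C_i\sim D_i+C$. If $C=C_i$, then $D=D_i$ by (R2).
Suppose instead that $\ol C$ avoids $Z_2$, and choose $g_i$ as above for $B=D+C_i$. Its degrees on
$Z_0$, $Z_1$, $Z_2$ are at most $5$, $2$, $1$. If $g_i$ were constant on $Z_1$, it would take the
same value at both points of $S$. It would then be constant on $Z_2$, and on $Z_0$ by (ii). So
$g_i$ is non-constant on $Z_1$, and by (i) also on $Z_0$.

The curve $Z_0$ has no function of degree $3$. It follows that $\ol C$ has one point $p$ on $Z_0$
and one on $Z_1$, and that $h^0(Z_0,\gamma+p)\leq2$. So $g_1-g_2$ is constant on $Z_0$, hence on
$Z_1$ by (i), and on $Z_2$ by (iii). Since $\ol{C_1}\neq\ol{C_2}$, the function $g_1$ has no pole
on $Z_2$, so it takes the same value at both points of $S$. This is impossible, as it has degree
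$1$ on $Z_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:points}.

\section{The sporadic groups and the proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:inf}, Lemma \ref{lem:list} and Theorem \ref{thm:points}, it remains to study the
pairs $(K,E)$ with $G\subseteq E(K)$, where $G$ is $\torz{28}$, $\torz{30}$ or $\tg2{18}$. Such
pairs exist for all three groups.

We first show that $K=\Q(j(E))$. Otherwise $j(E)\in\Q$. For $n=30$ the reduction of $E$ would
have $j=1$, and hence $22$ or $44$ points over $\F_{32}$ rather than $30$. For $n=18$ and $n=28$
the curve has a prime of multiplicative reduction, so $j(E)\neq0,1728$. Then $K$ would lie in the
$n$-division field of a curve over $\Q$ with this $j$-invariant. This is impossible because
$5\nmid\#\mathrm{GL}_2(\torz n)$.

Next we show that $E(K)_\tors=G$. Otherwise $G$ has prime index $p\leq19$ in a subgroup $G'$ of
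$E(K)$. If $p$ is odd, then $G'$ has a point of order $np$. This number is divisible by one of the
excluded levels $26$, $27$, $33$, $34$, $35$, $38$, $42$, $44$, $45$, $49$, $50$. If $p=2$ and
$n=18$, then $G'$ has a point of order $36$. If $p=2$ and $n\in\{28,30\}$, then by
\eqref{eq:isog} we may assume $G'=\tg2n$. This group has $12$ pairs $\pm Q$ of points of order
$n$. They give $12$ distinct quintic points of $X_1(n)$, because $K=\Q(j(E))$. Each case
contradicts Theorem \ref{thm:points}.

The isomorphism classes of pairs $(K,E)$ therefore correspond to the orbits of $\Aut(G)/\pm1$ on
the quintic points. By Lemma \ref{lem:free} their numbers are $6/6=1$, $8/4=2$ and $18/18=1$.

Finally, the two pairs for $\torz{30}$ do not have conjugate $j$-invariants. If they did, they
would be non-trivial quadratic twists of each other over one quintic field, each with a point of
order $5$. The Weil pairing would then put $\zeta_5$ in a field of degree $10$. So the numbers of
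isomorphism classes over $\ol\Q$ are $5$, $10$ and $5$.
\end{proof}

\end{document}
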